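\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\pt}{\widehat{\otimes}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Tensor Products of Radical Banach Algebras Need Not Be Radical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We construct a radical Banach algebra
whose projective tensor square is not radical. It is a norm-closed
algebra of Hilbert space operators, and its two generators have
positive joint spectral radius. This answers two open questions on
radical Banach algebras in the negative. As applications, we obtain
two radical Banach algebras with semisimple tensor product and, over
every field that is not formally real, an infinite-dimensional
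two-generated algebra all of whose tensor powers are nil.

\noindent {\bf AMS} Mathematics Subject Classification (2020): 46H10,
46M05, 47A13, 16N40, 16S15

\section{Introduction}

In 1960, G.-C. Rota and W. G. Strang \cite{RS} defined the joint
spectral radius of a bounded subset $M$ of a normed algebra,
$$
\rho(M)=\lim_{n\to\infty}\ \sup\{\|a_1\cdots a_n\|^{1/n}\ |\ a_i\in M\}.
$$
For a single element this is the spectral radius $r(a)$, and $a$ is
called quasinilpotent if $r(a)=0$. A complex Banach algebra is
Jacobson radical exactly when all its elements are quasinilpotent.
The following two questions are basic in the work of V. S. Shulman
and Yu. V. Turovskii on topological radicals, see \cite{ST00},
\cite{ST11}. To our knowledge both have remained open.

\emph{Is the projective tensor product $A\pt B$ of Banach algebras
radical whenever $A$ is radical? Is it so at least when both $A$ and
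$B$ are radical?}

\emph{Is $\rho(M)=0$ for every finite subset $M$ of a radical Banach
algebra?}

The second is the analytic form of the problem of Kurosh and
Levitzki, which E. S. Golod \cite{Go} solved in 1964 by constructing
a finitely generated nil algebra that is not nilpotent. Such an
algebra does not by itself answer either question, because one must
also control all the elements of its completion. The closest earlier
results known to us are these.

The first question has a positive answer when one of the factors is
commutative, see B. Aupetit \cite{Au}.

V. S. Shulman and Yu. V. Turovskii \cite{ST00}, \cite{ST11} gave
positive answers to both questions under compactness assumptions.

S. Grabiner \cite{Gr} proved that a nil Banach algebra is nilpotent.

P. S. Guinand \cite{Gu} found two operators that generate a semigroup
of nilpotents and whose sum is not quasinilpotent.

D. Hadwin, E. Nordgren, M. Radjabalipour, H. Radjavi and P. Rosenthal
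\cite{HN} found a nil algebra of operators with semisimple closure.

P. G. Dixon and V. M\"uller \cite{DM} found a Banach algebra whose
unit ball is uniformly quasinilpotent and has positive joint spectral
radius. The second question asks for a finite set.

On the algebraic side, E. R. Puczy\l owski \cite{Pu} showed that over
a formally real field an algebra with nil tensor square is locally
nilpotent. This left a third question.

\emph{Over an arbitrary field, is an algebra $R$ locally nilpotent
whenever $R\otimes R$ is nil?}

In this paper all three questions are answered in the negative
(Theorems \ref{main} and \ref{nil}). We also show that a tensor
product of radical Banach algebras can be semisimple (Theorem
\ref{ss}). The main step is Theorem \ref{graded}. It gives an
infinite-dimensional two-generated graded algebra in which the order
of $f^N$ grows faster than linearly in $N$, for all power series $f$
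without constant term at once.

L. A. Bokut, Yuqun Chen and
Yongshan Chen \cite{BCC} studied tensor products of free algebras. We use
their Composition-Diamond lemma only for normal forms in $k[T]\otimes
k\langle X\rangle$. The proof of Lemma \ref{tapes} resembles theirs
in that it sorts overlaps according to the tensor factors in which
they occur. Generic elements are used as in \cite{Go}, and nested
blocks of growing length are used in the manner of T. H. Lenagan and
A. Smoktunowicz \cite{LS}. The sum of squares in Lemma \ref{norm}
adapts the argument of \cite{Pu}, and Lemma \ref{forms} follows the
diagonalization method of R. Brauer \cite{Br}.

\section{Preliminaries}

Let $k$ be a field, $X=\{x,y\}$ and $F=k\langle X\rangle$. We write
$|w|$ for the length of a word $w\in X^*$, and $F_n$ for the span of
the words of length $n$. Thus $F_{m+n}=F_m\otimes F_n$. If $S$ is a
Gr\"obner-Shirshov basis for the deg-lex order, then $Irr(S)$ is the
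set of words containing no leading word of an element of $S$. The
free commutative monoid on a set $T$ is denoted by $[T]$.

\begin{lemma}\label{cd}
(\cite{BCC}, Theorem 3.4 and Examples 4.1, 4.2) Let $S_1\subset
k\langle T\rangle$ and $S\subset k\langle X\rangle$ be
Gr\"obner-Shirshov bases. Then their union is a Gr\"obner-Shirshov
basis in $k\langle T\rangle\otimes k\langle X\rangle$. In particular,
the elements $\mu\otimes v$ with $\mu\in[T]$ and $v\in Irr(S)$ form a
linear basis of $k[T]\otimes k\langle X|S\rangle$.
\end{lemma}

A \emph{block map} of length $L\geq1$ is a surjective linear map
$\pi:F_L\to F_1$. Its tensor powers are surjections $\pi^{\otimes
q}:F_{qL}\to F_q$. Let $I(\pi)$ be the span of the homogeneous $f\in
F$ such that
$$
\pi^{\otimes q}(afb)=0\quad\mbox{whenever } a,b\in X^*\mbox{ and }
|a|+\deg f+|b|=qL.
$$
This is a graded ideal of $F$. A \emph{refinement} of $\pi$ is a
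block map $\pi'=\sigma\circ\pi^{\otimes m}$, where $\sigma$ is a
block map of length $m$.

\begin{lemma}\label{block} Let $\pi$ be a block map of length $L$.
\begin{enumerate}
\item[(1)] $1\leq\dim (F/I(\pi))_n\leq 2^{2L+2}\,2^{n/L}$ for all $n$.
\item[(2)] $I(\pi)\subseteq I(\pi')$ for every refinement $\pi'$ of $\pi$.
\item[(3)] If $\pi_{j+1}$ refines $\pi_j$ for all $j$ and
$I=\bigcup_j I(\pi_j)$, then $(F/I)_n\neq0$ for all $n$.
\end{enumerate}
\end{lemma}

\textbf{Proof: }(1) If $F_n\subseteq I(\pi)$, then $\pi^{\otimes
q}=0$ for $qL\geq n$, which is false. Whole blocks of length $L$ can
be split off from the beginning of $a$ and the end of $b$. So in the
definition of $I(\pi)$ it suffices to take $|a|,|b|<L$. There are at
most $2^{2L}$ such pairs, and each gives a linear map from $F_n$ to a
space $F_q$ with $q\leq n/L+2$.

(2) We have $(\pi')^{\otimes q}=\sigma^{\otimes q}\circ\pi^{\otimes mq}$.

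(3) The chain of subspaces $I(\pi_j)\cap F_n$ stabilizes, and (1)
applies. \ \ $\square$

\section{A Radical Algebra with Non-radical Tensor Square}

Let $T=\{t_w\ |\ w\in X^*,\ w\neq1\}$ be commuting variables. In
$k[T]\otimes F$ put
$$
\xi_d=\sum_{|w|=d}t_w\otimes w,\qquad
\xi(l,n)=\sum_{d_1+\cdots+d_l=n,\ d_i\geq1}\xi_{d_1}\cdots\xi_{d_l}.
$$
Thus $\xi(l,n)$ is the component of degree $n$ in the $l$-th power of
the generic series $\xi_1+\xi_2+\cdots$. Write
$\xi(l,n)=\sum_{\mu\in[T]}\mu\otimes c_\mu$, and let
$P(l,n)\subseteq F_n$ be the span of the coefficients $c_\mu$.

\begin{lemma}\label{count}
Let $I$ be a graded ideal with $\dim(F/I)_n\leq K\lambda^n$ for all
$n$, where $\lambda>1$. For every $\delta>0$ there is a constant $M$
such that, for all $l$ and $n$, the image of $P(l,n)$ in $F/I$ has
dimension at most $M\lambda^{(1+\delta)n-l}$.
\end{lemma}

\textbf{Proof: }Let $S$ be a homogeneous Gr\"obner-Shirshov basis of
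$I$. By Lemma \ref{cd}, the image of $\xi_d$ in $k[T]\otimes F/I$ is
$\sum t'_v\otimes v$, where $v$ runs over the words of length $d$ in
$Irr(S)$ and each $t'_v$ is a linear form in $T$. The $t'_v$ commute.
Hence the image of $\xi(l,n)$ is a sum of $p(l,n)$ decomposable
tensors, where $p(l,n)$ is the number of multisets of $l$ nonempty
words of $Irr(S)$ of total length $n$. So the dimension in question
is at most $p(l,n)$. We have
$$
\sum_{l,n}p(l,n)\alpha^l\beta^n=
\prod_{1\neq v\in Irr(S)}(1-\alpha\beta^{|v|})^{-1}.
$$
Take $\alpha=\lambda$ and $\beta=\lambda^{-1-\delta}$. Then
$\alpha\beta^{|v|}\leq\lambda^{-\delta}<1$ for each $v$, and
$\sum_v\alpha\beta^{|v|}\leq K\lambda\sum_d\lambda^{-\delta
d}<\infty$. So the product converges to a number $M$, and
$p(l,n)\leq M\alpha^{-l}\beta^{-n}$. \ \ $\square$

\begin{lemma}\label{step}
For every block map $\pi$ and every integer $C\geq1$ there is a
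refinement $\pi'$, of some length $N$, such that $P(N,n)\subseteq
I(\pi')$ for all $n\leq CN$.
\end{lemma}

\textbf{Proof: }Let $L$ be the length of $\pi$. Put
$\lambda=2^{1/L}$, $K=2^{2L+2}$, $\varepsilon=1/(2C+2)$ and $N=mL$,
where $m$ is to be chosen.

\emph{Step 1.} The choice of $\pi'$

Let $Z\subseteq F_N$ be the sum of all the spaces
$$
F_c\,P(l,h)\,F_{c'},\qquad c+h+c'=N,\quad \varepsilon N\leq l\leq h.
$$
There are at most $(N+1)^3$ of them. The map $\pi^{\otimes m}$
factors through $(F/I(\pi))_N$. By Lemma \ref{block}(1) and Lemma
\ref{count} with $\delta=\varepsilon/2$,
$$
\dim\pi^{\otimes m}(Z)\leq (N+1)^3K^2M\lambda^{N+\delta N-\varepsilon N}
=(mL+1)^3K^2M\,2^{(1-\varepsilon/2)m},
$$
where $M$ does not depend on $m$. Fix $m$ so large that this is at
most $2^m-2$ and $\varepsilon N\geq1$. Then there is a surjective
linear map $\sigma:F_m\to F_1$ vanishing on $\pi^{\otimes m}(Z)$. Put
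$\pi'=\sigma\circ\pi^{\otimes m}$, so that $\pi'(Z)=0$.

\emph{Step 2.} The vanishing

Let $n\leq CN$ and let $a,b$ be words with $|a|+n+|b|=qN$. We must
show that $(\pi')^{\otimes q}$ kills all coefficients of
$a\,\xi(N,n)\,b$. This element is the sum of the products
$$
a\,\xi_{p_1-p_0}\cdots\xi_{p_N-p_{N-1}}\,b
$$
over all integer sequences $|a|=p_0<p_1<\cdots<p_N=|a|+n$.

The points of such a sequence lie in at most $C+1$ of the intervals
$[iN,(i+1)N)$. So one of these intervals contains at least
$2\varepsilon N\geq\varepsilon N+1$ points. Take the first interval
$[iN,(i+1)N)$ with at least $\varepsilon N+1$ points, and let these
points be $p_e,\ldots,p_{e+l}$. Then $l\geq\varepsilon N$. Also
$i<q$, since the interval contains two points and $p_N\leq qN$.

Moving $p_{e+1},\ldots,p_{e+l-1}$ between $p_e$ and $p_{e+l}$ does
not change $i$, $e$ or $l$. So the sequences fall into classes, in
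each of which these inner points take all possible positions and the
other points are fixed. The sum over one class is $f\,\xi(l,h)\,f'$,
where
$$
h=p_{e+l}-p_e,\qquad f\in k[T]\otimes F_{p_e},\qquad
f'\in k[T]\otimes F_{qN-p_{e+l}}.
$$
Its coefficients lie in $F_{iN}\,Z\,F_{(q-i-1)N}$, and
$(\pi')^{\otimes q}$ vanishes on this space. \ \ $\square$

\begin{theorem}\label{graded}
Over any field $k$ there are a graded ideal $I$ of $F$ and positive
integers $N_1,N_2,\ldots$ such that $A=F/I$ has the following
properties.
\begin{enumerate}
\item[(1)] $A_n\neq0$ for all $n$.
\item[(2)] Let $k'$ be an extension field of $k$, and let
$f=\sum_{d\geq1}f_d$ be a formal series with $f_d\in k'\otimes A_d$.
Then for every $j$ the series $f^{N_j}$ has no terms of degree
$\leq4^jN_j$.
\end{enumerate}
\end{theorem}

\textbf{Proof: }Let $\pi_0$ be the identity map of $F_1$. Apply Lemma
\ref{step} to $\pi_{j-1}$ and $C=4^j$ to get $\pi_j$, of length
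$N_j$. Put $I=\bigcup_jI(\pi_j)$. Then (1) is Lemma \ref{block}(3).
The component of degree $n$ in $f^{N_j}$ is the image of $\xi(N_j,n)$
under a substitution $T\to k'$. This gives (2). \ \ $\square$

\ \

We pass to Banach algebras. Fix $I$ and $N_j$ as in Theorem
\ref{graded} for $k=\mathbb{R}$, and let now $F=\mathbb{C}\langle
X\rangle$. Call a graded ideal $J$ of $F$ \emph{admissible} if
$I\subseteq J$ and $J_n\neq F_n$ for all $n$. Then the ideal $\bar J$
obtained by conjugating coefficients is admissible too. The complex
span of $I$ is admissible and equals its conjugate.

Let $J$ be admissible and $A=F/J$. Make $F_n$ a Hilbert space in
which the words are an orthonormal basis, and let $\|\cdot\|_0$ be
the quotient norm on $A_n$. For homogeneous $a,b$ we have
$\|ab\|_0\leq\|a\|_0\|b\|_0$. Put
$$
g(n)=\sum_{j\geq1}2^{-j}\min(n,\,4^jN_j).
$$
This function is nondecreasing and subadditive, and
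\begin{equation}\label{g}
g(0)=0,\qquad g(n)/n\to0,\qquad g(4^jN_j)\geq2^jN_j.
\end{equation}
For a formal series $a=\sum_{n\geq0}a_n$ with $a_n\in A_n$, put
$$
\|a\|_1=\sum_ne^{g(n)}\|a_n\|_0,\qquad
\|a\|_2=\Big(\sum_n(n+1)^2e^{2g(n)}\|a_n\|_0^2\Big)^{1/2}.
$$
Let $\cH(J)$ be the Hilbert space of series with $\|a\|_2<\infty$.
The norm $\|\cdot\|_1$ is submultiplicative, and
$\|a\|_1\leq2\|a\|_2$ by the Cauchy-Schwarz inequality. From
$m+n+1\leq(m+1)+(n+1)$ and Young's inequality for convolutions we get
\begin{equation}\label{young}
\|ab\|_2\leq\|a\|_2\|b\|_1+\|a\|_1\|b\|_2\leq4\|a\|_2\|b\|_2.
\end{equation}
Let $\|a\|$ be the norm of left multiplication by $a$ on $\cH(J)$.
Since $\|1\|_2=1$, we have $\|a\|_2\leq\|a\|\leq4\|a\|_2$. So
$\cH(J)$ with the norm $\|\cdot\|$ is a unital Banach algebra. Its
ideal
$$
\cA(J)=\{a\in\cH(J)\ |\ a_0=0\}
$$
is the norm-closed algebra of operators on $\cH(J)$ generated by $x$
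and $y$.

\begin{lemma}\label{rad}
If $J$ is admissible, then $\cA(J)$ is radical.
\end{lemma}

\textbf{Proof: }Put $r_1(b)=\lim\|b^n\|_1^{1/n}$. We first show that
\begin{equation}\label{beur}
r_1(b)\leq\sum_n\|b_n\|_0.
\end{equation}
Let $W$ be the commutative Banach algebra of scalar series
$\sum\alpha_nz^n$ with the norm $\sum e^{g(n)}|\alpha_n|$. By
(\ref{g}), $z$ has spectral radius $1$ in $W$. So every character of
$W$ is evaluation at a point of the closed unit disc. Therefore
$\beta=\sum\|b_n\|_0z^n$ has spectral radius at most
$\sum\|b_n\|_0$. Since $\|b^m\|_1\leq\|\beta^m\|_W$ for all $m$, we
get (\ref{beur}).

Let $a\in\cA(J)$ and $b=a^{N_j}$. By Theorem \ref{graded}, $b_n=0$
for $n\leq4^jN_j$. Hence by (\ref{beur}) and (\ref{g}),
$$
r_1(a)^{N_j}=r_1(b)\leq e^{-g(4^jN_j)}\|b\|_1
\leq e^{-2^jN_j}\|a\|_1^{N_j}.
$$
Thus $r_1(a)\leq e^{-2^j}\|a\|_1$ for every $j$, and $r_1(a)=0$. By
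(\ref{young}), $\|a^{2n}\|_2\leq2\|a^n\|_2\|a^n\|_1$. Taking $n$-th
roots gives $r(a)^2\leq r(a)r_1(a)=0$. \ \ $\square$

\begin{lemma}\label{norm}
Let $J$ be admissible. Then $\rho(\{x,y\})\geq1/\sqrt2$ in $\cA(J)$,
and $u=x\otimes x+y\otimes y$ has spectral radius at least $1$ both
in $\cA(J)\pt\cA(\bar J)$ and in $\cH(J)\pt\cH(\bar J)$.
\end{lemma}

\textbf{Proof: }Fix $n\geq1$ and a unit vector $v=\sum_{|w|=n}v_ww$
orthogonal to $J_n$. The formulas $\psi(a)=\langle a_n,v\rangle$ and
$\psi'(a)=\langle a_n,\bar v\rangle$ define linear functionals of
norm at most $1$ on $\cH(J)$ and $\cH(\bar J)$ respectively. For
words of length $n$ we have $\psi(w)=\overline{v_w}$ and
$\psi'(w)=v_w$.

Some word $w$ has $\|w\|\geq|v_w|\geq2^{-n/2}$, which proves the
first claim. Further, $u^n=\sum_{|w|=n}w\otimes w$. So in either
tensor product
$$
\|u^n\|\geq|(\psi\otimes\psi')(u^n)|=\sum_{|w|=n}|v_w|^2=1.\qquad\square
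$$

Taking for $J$ the complex span of $I$ in Lemmas \ref{rad} and
\ref{norm}, we obtain the main result.

\begin{theorem}\label{main}
There are two bounded operators $x,y$ on a separable complex Hilbert
space such that the norm-closed algebra $\cA$ generated by them has
the following properties.
\begin{enumerate}
\item[(1)] $\cA$ is radical.
\item[(2)] $\rho(\{x,y\})\geq1/\sqrt2$.
\item[(3)] $r(x\otimes x+y\otimes y)\geq1$ in $\cA\pt\cA$. In
particular, $\cA\pt\cA$ is not radical.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark}: The functionals in Lemma \ref{norm} are matrix
coefficients $a\mapsto\langle a\cdot1,\eta\rangle$ with
$\|\eta\|_2\leq1$. So (3) holds for the spatial tensor square as
well.

\section{Applications}

We begin with two consequences of Lemmas \ref{rad} and \ref{norm},
and then apply block maps to nil algebras.

\begin{example}
There is a radical Banach algebra $\mathcal R$ with elements
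$a_1,a_2,b_1,b_2$ such that the elementary operator
$E(c)=a_1cb_1+a_2cb_2$ on $\mathcal R$ is not quasinilpotent.
\end{example}

\textbf{Proof: }Let $\cA$ act on $\cH$ as in Theorem \ref{main}. Let
$\mathcal R$ consist of the operators
$\left(\begin{smallmatrix}a&c\\0&b^*\end{smallmatrix}\right)$ on
$\cH\oplus\cH$ with $a,b\in\cA$ and $c$ any bounded operator. All of
them are quasinilpotent. Take for $a_1,a_2$ the operators $x,y$ in
the upper diagonal corner, and for $b_1,b_2$ the operators $x^*,y^*$
in the lower one. Then $E^n$ sends the identity operator in the
off-diagonal corner to $\sum_{|w|=n}ww^*$. With $\eta$ representing
$\psi$ as in the Remark,
$$
\Big\|\sum_www^*\Big\|\geq\sum_w\|w^*\eta\|_2^2\geq\sum_w|\psi(w)|^2=1.
\qquad\square
$$

\begin{theorem}\label{ss}
There are two infinite-dimensional radical Banach algebras whose
projective tensor product is semisimple.
\end{theorem}

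\textbf{Proof: }The union of a chain of admissible ideals is
admissible, because each $F_n$ is finite-dimensional. Let $J$ be a
maximal admissible ideal, $B=F/J$ and $B'=F/\bar J$. By maximality,
every nonzero graded ideal of $B$ contains $B_n$ for all large $n$.
The same holds for $B'$.

Put $D=\cH(J)\pt\cH(\bar J)$. Since $\cA(J)$ and $\cA(\bar J)$ are
complemented ideals, $\cA(J)\pt\cA(\bar J)$ is an ideal of $D$. So it
suffices to prove that the radical $Q$ of $D$ is zero.

Suppose $Q\neq0$. The two gradings give a strongly continuous action
of the two-dimensional torus on $D$ by automorphisms. The ideal $Q$
is closed and invariant, so it contains the Fourier coefficients of
its elements. By Fej\'er's theorem these are not all zero. Thus $Q$
contains a nonzero element
$$
c=a_1\otimes b_1+\cdots+a_s\otimes b_s\in B_m\otimes B'_n
$$
for some $m,n$. Choose $m$, $n$ and $c$ with $s$ minimal. Then the
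$a_i$ are linearly independent, and so are the $b_i$.

Assume $s\geq2$. Choose $e$ so that $Ba_1B\supseteq B_{m+e}$.
Consider the operators $U(a)=\sum_jf_jaf'_j$ on $B$, where $f_j,f'_j$
are homogeneous and $\deg f_j+\deg f'_j=e$. Each $(U\otimes1)c$ lies
in $Q$. If $Ua_1=0$, then $(U\otimes1)c=0$ by the minimality of $s$,
and so $Ua_2=0$. Hence $Ua_1\mapsto Ua_2$ is a well-defined linear
operator on the nonzero finite-dimensional space $B_{m+e}$. It has an
eigenvalue $\gamma$. So for some $U$ we have $Ua_1\neq0$ and
$Ua_2=\gamma Ua_1$. Then
$$
(U\otimes1)c=Ua_1\otimes(b_1+\gamma b_2)+\sum_{i\geq3}Ua_i\otimes b_i
$$
is nonzero, contrary to the minimality of $s$.

Therefore $s=1$, and $Q\supseteq Ba_1B\otimes B'b_1B'$. It follows
that $u^n\in Q$ for large $n$, which contradicts Lemma \ref{norm}.
\ \ $\square$

\ \

From now on $k$ is a field that is not formally real, that is, $-1$
is a sum of squares in $k$. We need two classical results.

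(a) (Erd\H os and Rado \cite{ER}) Among more than $q!\,t^q$ distinct
sets of size $q$ there are $t+1$ whose pairwise intersections all
coincide.

(b) (Hilbert \cite{Hi}) The form $(z_1^2+\cdots+z_m^2)^n$ is a linear
combination, with positive rational coefficients, of $2n$-th powers
of integral linear forms.

For each $n\geq1$ there is a relation
\begin{equation}\label{sum}
b_0^n+b_1^n+\cdots+b_t^n=0,\qquad b_i\in k,\quad b_0\neq0.
\end{equation}
In characteristic $p$, take $p$ copies of $1$. In characteristic $0$,
evaluate (b) at a nonzero point of $k^m$ with $\sum z_i^2=0$ and
clear denominators. The linear forms in (b) have no common nonzero
rational zero, so they span all linear forms and do not all vanish at
this point.

\begin{lemma}\label{forms}
For every $n\geq0$ there are a finite set $\Sigma\subset k$
containing $0$ and an integer $c\geq0$ with the following property.
Let $h\geq2$ be an integer. Suppose we are given at most $h$ forms in
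at least $h^c$ variables, of degrees between $1$ and $n$, with
integer coefficients of absolute value at most $2^h$. Then they have
a nontrivial common zero with coordinates in $\Sigma$.
\end{lemma}

\textbf{Proof: }We use induction on $n$. For $n=0$ there are no
forms, and we take $\Sigma=\{0,1\}$, $c=0$. Let $\Sigma',c'$ serve
for $n-1$. Let $\gamma_1,\ldots,\gamma_e$ be all the products of at
most $n$ elements of $\Sigma'$, including $1$. Fix a relation
(\ref{sum}). We may assume that $h$ is large, since $h$ can be
replaced by a fixed power of itself. Put
$$
q=h^3,\qquad s=2tq^2,\qquad M=h^{(6n+2)c'}.
$$
Take $c$ with $h^c\geq sM$ for all large $h$. Select $s$ disjoint
groups of $M$ variables, and set the other variables equal to zero.

We choose nonzero vectors $v_1,\ldots,v_s$ in turn, where $v_i$ is
supported on the $i$-th group and has coordinates in $\Sigma'$. For
each given form $Q$, and for $v$ supported on the $i$-th group, write
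$$
Q(z_1v_1+\cdots+z_{i-1}v_{i-1}+v)=\sum_{\alpha,l}z^\alpha\gamma_l\,Q_{\alpha,l}(v).
$$
Here the $Q_{\alpha,l}$ are forms with integer coefficients of
absolute value at most $2^h(sM)^n$. Their total number, over all $Q$,
is at most $he(s+1)^n\leq h^{6n+2}$. By induction, applied with
$h^{6n+2}$ in place of $h$, we can choose $v_i$ as a common zero of
those that have degree between $1$ and $n-1$. In the end,
$$
Q\Big(\sum_iz_iv_i\Big)=0\ \mbox{ if }\deg Q<n,\qquad
Q\Big(\sum_iz_iv_i\Big)=\sum_iz_i^nQ(v_i)\ \mbox{ if }\deg Q=n.
$$

Write $Q(v_i)=\sum_l a_{i,Q,l}\gamma_l$ with integers
$|a_{i,Q,l}|\leq2^hM^n$, and let $a_i=(a_{i,Q,l})_{Q,l}$. The sums
$\sum_{i\in E}a_i$, taken over $q$-element subsets $E$ of
$\{1,\ldots,s\}$, have $2^{O(h^2)}<2^q$ possible values. The number
of these subsets is at least $(s/q)^q\geq2^qq!\,t^q$. So more than
$q!\,t^q$ of them have the same sum. Apply (a) to them and remove the
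common intersection. We obtain disjoint nonempty sets
$E_0,\ldots,E_t$ with equal sums. By (\ref{sum}), the nonzero vector
$\sum_jb_j\sum_{i\in E_j}v_i$ is a zero of every $Q$. Its coordinates
lie in $\Sigma=\bigcup_jb_j\Sigma'$. \ \ $\square$

\begin{lemma}\label{tapes}
For every block map $\pi$ over $k$ and all $n,d\geq1$ there are a
refinement $\pi'$ and an integer $N$ such that $f^N=0$ in
$(F/I(\pi'))^{\otimes n}$ for every $f\in(F_1+\cdots+F_d)^{\otimes n}$.
\end{lemma}

\textbf{Proof: }Let $L$ be the length of $\pi$, and let $x^*,y^*$ be
the coordinate functionals on $F_1$. Let $m$ be large, and put
$$
H=nmL,\quad G=d(H+1),\quad L'=(m+G+1)L,\quad N=2H+2L'.
$$
For a nonzero functional $\varphi$ on $F_m$, to be chosen in Step 2,
define
$$
\sigma(w\,z_1\cdots z_G\,z)=\varphi(w)\,x^*(z_1)\cdots x^*(z_G)\,z
\qquad(|w|=m,\ \ z_i,z\in X).
$$
This is a block map. Put $\pi'=\sigma\circ\pi^{\otimes(m+G+1)}$.

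Call the intervals $[iL,(i+1)L]$ \emph{slots} and the intervals
$[iL',iL'+mL]$ \emph{cores}. A coordinate of $(\pi')^{\otimes q}$ is
a tensor product of functionals. I has the factor
$\varphi\circ\pi^{\otimes m}$ on each core, the factor $x^*\pi$ or
$y^*\pi$ on the last slot of each block of length $L'$, and the
factor $x^*\pi$ on each remaining slot.

Take a multihomogeneous component of $f^N$. In the $j$-th tensor
factor, multiply it by words $a_j$ on the left and $b_j$ on the
right, so that the length becomes a multiple of $L'$, and apply a
coordinate of the appropriate power of $\pi'$. We must make all the
scalars obtained in this way equal to zero.

\emph{Step 1.} The overlaps

Expand $f$ into terms $\lambda\,u_1\otimes\cdots\otimes u_n$, where
the $u_j$ are words. A product of $N$ terms determines a path
$p(0),\ldots,p(N)$ in $\mathbb Z^n$: it starts at
$(|a_1|,\ldots,|a_n|)$, and each term adds $(|u_1|,\ldots,|u_n|)$.
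Call a point \emph{free} if none of its coordinates lies in the
interior of a core.

In $H$ steps a coordinate grows by less than $G$. So it visits the
interior of at most one core, and does so fewer than $mL$ times.
Hence there is a free point among any $H+1$ consecutive points of a
path.

Call the part of a path between two consecutive free points a
\emph{segment}. It has at most $H+1$ steps, so in each coordinate it
covers an interval of length at most $G$. This interval contains at
most one core and does not meet the interior of any other. The
\emph{type} of the segment is the set of those $j$ for which the
$j$-th interval contains a core. It depends only on the endpoints.
For $n=2$, the three nonempty types correspond to the cases
$X$-inclusion only, $Y$-inclusion only and $X,Y$-inclusion of
\cite{BCC}.

There are at least $N-2H=2L'$ steps between the first and the last
free point of a path. So every path has a segment of nonempty type.

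\emph{Step 2.} The choice of $\varphi$

Fix the endpoints and the number of steps of a segment of nonempty
type. Add up all the products of terms of $f$ that give a segment
with these data. In each tensor factor, multiply the sum on both
sides by words of length less than $L$, so as to fill whole slots.
Then apply the functionals belonging to these slots and cores, making
a choice of $x^*\pi$ or $y^*\pi$ where there is one. We require all
the resulting scalars to vanish.

Translating a coordinate by $L'$ does not change these conditions.
Each of the $n$ intervals involves at most one slot with a choice.
Since $H$, $G$ and $L'$ are $O(m)$, there are $m^{O(1)}$ conditions.
Here and below the constants depend only on $L$, $n$ and $d$.

Each of the scalars is an integral polynomial in the $2^m$
coordinates of $\varphi$, the coefficients of $f$ and the entries of
$\pi$. Its coefficients are bounded by $2^{O(m)}$. It is homogeneous
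in $\varphi$, of degree equal to the size of the type, which is
between $1$ and $n$. In the remaining variables it has degree $O(m)$,
and their number does not depend on $m$. So, collecting terms with
respect to those variables, we get $m^{O(1)}$ integral forms in
$\varphi$ whose vanishing implies all the conditions for every $f$.
Lemma \ref{forms} applies with $h=m^{O(1)}$. For large $m$ we have
$2^m\geq h^c$, and we obtain a nonzero $\varphi$.

\emph{Step 3.} The vanishing

Put two products of $N$ terms in the same class if their first
segments of nonempty type have the same endpoints and number of
steps, and the terms before and after these segments are the same.
Replacing such a segment by another with the same data leaves it the
first one of nonempty type. So within a class the segment runs over
all the products added up in Step 2. The contribution of the class is
therefore a multiple of one of the scalars in Step 2, and it is zero.
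\ \ $\square$

\begin{theorem}\label{nil}
For any field $k$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $k$ is not formally real.
\item[(2)] There is an infinite-dimensional two-generated graded
$k$-algebra $R$ such that $R^{\otimes n}$ is nil for every $n\geq1$.
\item[(3)] There is a $k$-algebra $R$, not locally nilpotent, such
that $R\otimes R$ is nil.
\end{enumerate}
\end{theorem}

\textbf{Proof: }$(1)\Rightarrow(2)$. Enumerate the pairs $(n,d)$.
Starting from the identity map of $F_1$, apply Lemma \ref{tapes} to
each pair in turn. This gives successive refinements $\pi_j$. Let $R$
be the part of positive degree in $F/\bigcup_jI(\pi_j)$. It is
infinite-dimensional by Lemma \ref{block}(3). Every element of
$R^{\otimes n}$ comes from $(F_1+\cdots+F_d)^{\otimes n}$ for some
$d$, so it is nilpotent.

$(2)\Rightarrow(3)$. A finitely generated nilpotent algebra is
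finite-dimensional.

$(3)\Rightarrow(1)$. This is the result of \cite{Pu}, and we recall
the argument. Let $k$ be formally real, let $R\otimes R$ be nil and
let $a_1,\ldots,a_s\in R$. For some $N$ we have
$0=(\sum a_i\otimes a_i)^N=\sum w\otimes w$, where $w$ runs over the
$s^N$ products of $N$ of the $a_i$. So $\sum\psi(w)^2=0$ for every
linear functional $\psi$ on $R$. Hence every $w$ is zero, and $R$ is
locally nilpotent. \ \ $\square$

\ \

\noindent{\bf Remark}: The algebras in Theorems \ref{main} and
\ref{nil} are different. We do not know whether a complex Banach
algebra with radical tensor square can contain a finite set of
positive joint spectral radius.

\begin{thebibliography}{99}

\bibitem{Au} B. Aupetit, \emph{Propri\'et\'es spectrales des
alg\`ebres de Banach}, Lecture Notes in Math. 735, Springer, 1979.

\bibitem{BCC} L. A. Bokut, Yuqun Chen and Yongshan Chen,
Composition-Diamond lemma for tensor product of free algebras,
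\emph{J. Algebra} 323 (2010). Numbering follows the arXiv version of
2008.

\bibitem{Br} R. Brauer, A note on systems of homogeneous algebraic
equations, \emph{Bull. Amer. Math. Soc.} 51 (1945), 749--755.

\bibitem{DM} P. G. Dixon and V. M\"uller, A note on topologically
nilpotent Banach algebras, \emph{Studia Math.} 102 (1992), 269--275.

\bibitem{ER} P. Erd\H os and R. Rado, Intersection theorems for
systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{Go} E. S. Golod, On nil-algebras and finitely approximable
$p$-groups, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964),
273--276.

\bibitem{Gr} S. Grabiner, The nilpotency of Banach nil algebras,
\emph{Proc. Amer. Math. Soc.} 21 (1969), 510.

\bibitem{Gu} P. S. Guinand, On quasinilpotent semigroups of
operators, \emph{Proc. Amer. Math. Soc.} 86 (1982), 485--486.

\bibitem{HN} D. Hadwin, E. Nordgren, M. Radjabalipour, H. Radjavi and
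P. Rosenthal, A nil algebra of bounded operators on Hilbert space
with semisimple norm closure, \emph{Integral Equations Operator
Theory} 9 (1986), 739--743.

\bibitem{Hi} D. Hilbert, Beweis f\"ur die Darstellbarkeit der ganzen
Zahlen durch eine feste Anzahl $n$-ter Potenzen (Waringsches
Problem), \emph{Math. Ann.} 67 (1909), 281--300.

\bibitem{LS} T. H. Lenagan and A. Smoktunowicz, An infinite
dimensional affine nil algebra with finite Gelfand-Kirillov
dimension, \emph{J. Amer. Math. Soc.} 20 (2007), 989--1001.

\bibitem{Pu} E. R. Puczy\l owski, On radicals of tensor products, in
\emph{Radical Theory} (Sendai, 1988).

\bibitem{RS} G.-C. Rota and W. G. Strang, A note on the joint
spectral radius, \emph{Indag. Math.} 22 (1960), 379--381.

\bibitem{ST00} V. S. Shulman and Yu. V. Turovskii, Joint spectral
radius, operator semigroups, and a problem of W. Wojty\'nski,
\emph{J. Funct. Anal.} 177 (2000), 383--441.

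\bibitem{ST11} V. S. Shulman and Yu. V. Turovskii, Topological
radicals, II. Applications to spectral theory of multiplication
operators, \emph{Oper. Theory Adv. Appl.} 212 (2011), 45--114.

\end{thebibliography}
\end{document}
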